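\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand\Zset{\mathbb{Z}}
\newcommand\Rset{\mathbb{R}}
\newcommand\Cset{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\law}{\overset{\mathcal L}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{An exact dichotomy for quadratic forms of long memory random fields and application to empirical covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lavancier and Philippe obtained a non-central limit theorem for quadratic forms of Gaussian fields under an integrability condition. We prove that, for non-negative forms, this condition is necessary, and that the truncated integral gives the exact order of the variance. We deduce a necessary and sufficient condition for asymptotic normality. For large classes of anisotropic models, the limit is Gaussian exactly when the integrability condition fails. This includes the empirical covariances of every field with a homogeneous spectral singularity. In dimension $d\geq3$ we find a third regime, where the limit is not Gaussian and comes from the faces of the observation window.
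\end{abstract}

\section{Introduction}

Empirical covariances, the Whittle contrast and the integrated periodogram are all Toeplitz quadratic forms. To use them on long memory data, one has to know whether their limit is Gaussian, and at which rate it is reached. For anisotropic random fields, the answer cannot be read from the memory parameters alone. This paper gives necessary and sufficient conditions.

The setting is the following. Let $X=(X_i)_{i\in\Zset^d}$ be a centered stationary Gaussian field with spectral density $f$ on $E=[-\pi,\pi]^d$, and let $g\in L^1(E)$ be real and even. Put
$$r(k)=\int_Ee^{i\langle k,x\rangle}f(x)\,dx,\qquad g_k=\int_Ee^{i\langle k,t\rangle}g(t)\,dt .$$
With $A_n=\{1,\dots,n\}^d$, we consider
$$Q_n=\frac1{n^d}\sum_{i,j\in A_n}g_{i-j}X_iX_j .$$
We call $Q_n$ \emph{asymptotically normal} if $(Q_n-EQ_n)/\sqrt{\Var Q_n}\law\mathcal N(0,1)$.

The case $d=1$ is well understood. Suppose that $f(x)\sim|x|^{2\alpha}$ and $g(x)\sim|x|^{2\beta}$ at zero, with no other singularity.
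\begin{itemize}
\item For $\alpha+\beta>-1/4$, a central limit theorem holds \citep{FT87}; see also \cite{Av} and \cite{GS}.
\item For $\alpha+\beta<-1/4$, the limit is a double Wiener--It\^o integral \citep{FT85,TT}.
\end{itemize}
Later work is surveyed by \cite{GT}, and rates of convergence are given by \cite{BBE}.

For $d>1$, isotropic models are studied by \cite{DLS} and product models by \cite{Bo}. The closest result to ours is Theorem 2 of \cite{LP}. It allows arbitrary homogeneous singularities for $f$ and $g$, and gives a non-central limit under an integrability condition {\bf (H)}. Its authors suggest that {\bf (H)} is close to necessary. They also show by an example that an anisotropic singularity can give a Gaussian limit at a non-standard rate. Such limits have since been obtained for additive functionals, which correspond here to a constant $g$, when the covariance is isotropic \citep{MN}, separable \citep{LMNP24} or of Gneiting type \citep{LMNP26}. To our knowledge, the necessity of {\bf (H)} has remained open, and so has the behavior of $Q_n$ for general homogeneous singularities when {\bf (H)} fails.

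We obtain three results. First, {\bf (H)} is necessary when $g\geq0$, and the integral in {\bf (H)}, truncated at level $n$, is the exact order of the normalized variance (Theorem \ref{th1}). Second, asymptotic normality is characterized for these forms, and in three broad situations it is equivalent to the failure of {\bf (H)} (Theorem \ref{th2}). Third, this equivalence cannot hold without restriction: for $d\geq3$ the faces of $A_n$ may produce a different non-Gaussian limit, even when $g=1/f$ (Theorem \ref{th3}). Edge effects with Gaussian limits were found for linear statistics by \cite{LR} and \cite{Su}.

Section \ref{sec2} contains the statements, then some classes of models, and finally the proofs. In Section \ref{sec3} we apply the results to empirical covariances, for which the dichotomy holds for every homogeneous singularity.

\section{Limit theorems for quadratic forms}\label{sec2}

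\subsection{Assumptions and the known non-central limit}

We write $|x|=\max_j|x_j|$, $B_R=\{|x|\leq R\}$ and $u(\Omega)=\int_\Omega u$. The letters $c,C$ denote positive constants, and $a\asymp b$ means $cb\leq a\leq Cb$ (for large $n$, in the case of sequences). For $\epsilon\in\{-1,1\}^d$, we set $\epsilon t=(\epsilon_1t_1,\dots,\epsilon_dt_d)$.

\medskip\noindent{\bf (A)} On $E$, $f=\tilde fL_1$ and $g=\tilde gL_2$. The functions $\tilde f\geq0$ and $\tilde g$ are real, even, locally integrable on $\Rset^d$, not a.e.\ zero, and homogeneous of degrees $2\alpha$ and $2\beta$. The functions $L_1\geq0$ and $L_2$ are real, even, bounded, continuous at zero, and $L_1(0)=L_2(0)=1$.

\medskip\noindent{\bf (B)} On a neighborhood of $\partial E$ in $E$, we have $|g(t)|\leq C\min_\epsilon|\tilde g(\epsilon t)|$; or the same holds for $f$ and $\tilde f$.

\medskip
Assumption {\bf (A)} forces $\alpha,\beta>-d/2$. Assumption {\bf (B)} prevents singularities of $f$ and $g$ from meeting only because opposite faces of $E$ are identified. It holds if one of $\tilde f,|\tilde g|$ is comparable to a function that is even in each coordinate, such as a constant, an isotropic function or a product of powers. It also holds if $L_1$ or $L_2$ vanishes near $\partial E$.

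We identify a kernel $k(t,x)$ with its operator on $L^2(\Rset^d)$, and denote by $\|k\|_p$ the $\ell^p$ norm of its singular values. Thus $\|k\|_\infty$ is the operator norm, $\|k\|_2$ is the $L^2$ norm of the kernel and, for real $k$,
\begin{equation}\label{s4}
\|k\|_4^4=\|k^*k\|_2^2=\iint\Big[\int k(t,x)k(t,y)\,dt\Big]^2dx\,dy .
\end{equation}
Two elementary facts are used throughout. Multiplying $k$ by a function of $t$ alone, or of $x$ alone, of modulus at most one does not increase $\|k\|_p$. If $|k|\leq k'$ pointwise, then $\|k\|_p\leq\|k'\|_p$ when $p$ is an even integer or $p=\infty$.

For a function $\phi(t,x)$, let $[\phi]_R$ be the kernel
$$[\phi]_R(t,x)=\1_{B_R}(t)\,|\tilde g(t)|^{1/2}\,\phi(t,x)\,\tilde f(x)^{1/2}\,\1_{B_R}(x).$$
A function $\phi(z)$ of one variable is read here as $\phi(t-x)$. We need
$$D(z)=\prod_{j=1}^d\frac{\sin(z_j/2)}{z_j/2},\quad K(z)=\prod_{j=1}^d\frac1{1+|z_j|},\quad G(t,x)=\prod_{j=1}^d\frac1{1+|t_j|+|x_j|},$$
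and the positive, finite, non-decreasing functions $\theta(R)=\|[G]_R\|_\infty$ and
$$V(R)=\|[K]_R\|_4^4=\iint_{B_R^2}\tilde f(x)\tilde f(y)\Big[\int_{B_R}|\tilde g(t)|K(t-x)K(t-y)\,dt\Big]^2dx\,dy .$$
Since $G(t,x)\leq K(t-x)$, we have $\theta^4\leq V$. The condition of \cite{LP} reads
$$\text{\bf (H)}\qquad \sup_RV(R)<\infty .$$

For a real symmetric kernel $T\in L^2(\Rset^{2d})$, let $\xi(T)$ be its double Wiener--It\^o integral with respect to a real white noise. It has the law of $\sum_k\lambda_k(N_k^2-1)$, where the $\lambda_k$ are the eigenvalues of $T$ and the $N_k$ are independent standard normal variables. It is not Gaussian unless $T=0$. In this notation, the conclusion of Theorem 2 of \cite{LP} is
\begin{equation}\label{nclt}
Z_n:=n^{d+2\alpha+2\beta}(Q_n-EQ_n)\law\xi(T),
\end{equation}
where
$$T(x,y)=\tilde f(x)^{1/2}\tilde f(y)^{1/2}\int_{\Rset^d}\tilde g(t)D(t-x)D(t-y)\,dt .$$
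That theorem is stated without {\bf (B)}. Remark \ref{remB} shows that some assumption of this kind is needed when $g$ may be unbounded.

\subsection{Main results: necessity, dichotomy and edge limit}

A function $w>0$ belongs to the class $\mathcal A_2$ if $w(P)\,w^{-1}(P)\leq C|P|^2$ for all boxes $P$ with sides parallel to the axes, where $w^{-1}=1/w$ and $|P|$ is the volume. This is the rectangular version of the condition of \cite{Mu}. The next assumption allows $g$ to change sign away from zero.

\medskip\noindent{\bf (M)} $\tilde g\geq0$, and at least one of $\tilde f,\tilde g$ belongs to $\mathcal A_2$.

\begin{theo}\label{th1}
Assume {\bf (A)} and {\bf (B)}.
\begin{enumerate}
\item[(i)] If {\bf (H)} holds, then so does (\ref{nclt}).
\item[(ii)] If $g\geq0$, or if {\bf (M)} holds, then
$$\Var Z_n\asymp V(n).$$
In this case {\bf (H)}, the convergence (\ref{nclt}), and the tightness of some subsequence of $(Z_n)$ are equivalent.
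\item[(iii)] Whatever the sign of $\tilde g$, if {\bf (H)} fails, there is a factor $L_2$ satisfying {\bf (A)} and {\bf (B)} for which $(Z_n)$ is not tight.
\end{enumerate}
\end{theo}

Part (i) is the theorem of Lavancier and Philippe; the new statements are (ii) and (iii). The second theorem describes what happens beyond {\bf (H)}.

\begin{theo}\label{th2}
Assume {\bf (A)} and {\bf (B)}. If $g\geq0$, then
\begin{equation}\label{crit}
Q_n\text{ is asymptotically normal}\iff\theta(n)^4=o(V(n)).
\end{equation}
Moreover, in each of the following cases, $Q_n$ is asymptotically normal if and only if {\bf (H)} fails:
\begin{enumerate}
\item[(a)] $g\geq0$, $d=2$, $\alpha<0$ and $\beta<0$;
\item[(b)] $g\geq0$ and $\iint_{\Rset^{2d}}\tilde g(t)\tilde f(x)G(t,x)^2\,dt\,dx<\infty$;
\item[(c)] {\bf (M)} holds.
\end{enumerate}
\end{theo}

In case (a) nothing beyond {\bf (A)} and {\bf (B)} is required of the angular parts of $\tilde f$ and $\tilde g$. In case (c) one of the two functions is arbitrary. The quantity $\theta$ can be of the same order as $V^{1/4}$ even when {\bf (H)} fails, because of edge effects. The last theorem identifies the limit in such a situation.

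\begin{theo}\label{th3}
Let $d\geq3$. Let $f$ be as in {\bf (A)}, with $\tilde f(x)\leq C|x|^{2\alpha}$ and $-d/2<\alpha<-(d+2)/4$. Let $g$ be real, even and continuous on $E$, with $|g(t)|\leq C|t|^{2\beta}$ for some $\beta>1/2$. Then
$$n^{d+2\alpha+1}(Q_n-EQ_n)\law\xi(T_\partial),$$
where, $(e_j)$ being the canonical basis,
\begin{gather*}
T_\partial(x,y)=\tilde f(x)^{1/2}\tilde f(y)^{1/2}\sum_{j=1}^dc_j\cos\Big(\frac{x_j-y_j}2\Big)\prod_{i\neq j}\frac{\sin((x_i-y_i)/2)}{(x_i-y_i)/2},\\
c_j=(2\pi)^{d-1}\int_{-\pi}^{\pi}\frac{g(se_j)}{2\sin^2(s/2)}\,ds .
\end{gather*}
\end{theo}

The $j$-th term of the sum is proportional to the Fourier transform of the surface measure on the two faces of $[-\frac12,\frac12]^d$ orthogonal to $e_j$. As an example, take $d=3$, $f(x)=(\sum_j4\sin^2(x_j/2))^\alpha$ with $-3/2<\alpha<-5/4$, and the Whittle weight $g=1/f$. Then $fg=1$, but $c_j>0$ and the limit is not Gaussian. So the compensation between $f$ and $g$ found by \cite{FT87} can fail for untapered isotropic fields.

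The three theorems are proved in Section \ref{proofs}.

\subsection{Some classes of models}\label{models}

Under {\bf (M)}, condition {\bf (H)} reduces to the convergence of a series. Let $\Delta$ range over the unit cubes with integer vertices, and set
$$S(n)=\sum_{\Delta\subset B_n}\tilde f(\Delta)^2\,|\tilde g|(\Delta)^2 .$$
Restricting $x,y,t$ to a common cube shows that $V(n)\geq2^{-4d}S(n)$ in all cases.

\begin{lem}\label{local}
Let $w\in\mathcal A_2$. There exist $C,\eta>0$ such that, for all locally integrable $u\geq0$ and all $M\geq0$,
$$\big\|w(t)^{1/2}K(t-x)\1_{|t-x|\geq M}\,u(x)^{1/2}\big\|_4^4\leq C(1+M)^{-\eta}\sum_\Delta u(\Delta)^2w(\Delta)^2 .$$
In particular, under {\bf (A)} and {\bf (M)},
\begin{equation}\label{VS}
V(n)\asymp S(n)\quad\text{and}\quad\big\|[K\1_{|t-x|\geq M}]_n\big\|_4^4\leq C(1+M)^{-\eta}V(n).
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=1/w$, so that $w(P)\sigma(P)\leq A|P|^2$ for some $A\geq1$. If $P'$ is one half of a box $P$, then
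$$|P|^2/4\leq w(P')\sigma(P')\leq A|P|^2\sigma(P')/\sigma(P).$$
Hence each half carries at most a fraction $1-1/(4A)=:2^{-\nu}$ of $\sigma(P)$. Let $P$ have integer vertices and side lengths that are powers of two. Repeated halving gives $\sigma(\Delta)\leq|P|^{-\nu}\sigma(P)$ for $\Delta\subset P$. Using $1\leq w(\Delta)\sigma(\Delta)$ and then Jensen's inequality,
\begin{equation}\label{box}
\Big(\frac{u(P)w(P)}{|P|^2}\Big)^2\leq A^2\Big(\sum_{\Delta\subset P}u(\Delta)w(\Delta)\frac{\sigma(\Delta)}{\sigma(P)}\Big)^2\leq\frac{A^2}{|P|^{\nu}}\sum_{\Delta\subset P}u(\Delta)^2w(\Delta)^2 .
\end{equation}

For $\ell\in\{0,1,\dots\}^d$, let $\mathcal P_\ell$ consist of the boxes $\prod_j[m_j2^{\ell_j},(m_j+2)2^{\ell_j})$, $m\in\Zset^d$. They have volume $v_\ell=\prod_j2^{\ell_j+1}$ and form $2^d$ tilings of $\Rset^d$. Given $t$ and $x$, take each $\ell_j$ minimal such that $|t_j-x_j|<2^{\ell_j}$. Then $t$ and $x$ lie in a common box of $\mathcal P_\ell$, and $K(t-x)\leq4^d/v_\ell$. Therefore
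$$K(t-x)\1_{|t-x|\geq M}\leq4^d\sum_{\ell:\,v_\ell>M}\ \sum_{P\in\mathcal P_\ell}\frac{\1_P(t)\1_P(x)}{|P|}.$$
After multiplication by $w(t)^{1/2}u(x)^{1/2}$, each tiling gives an orthogonal sum of rank one operators. The fourth power of its norm $\|\cdot\|_4$ is the sum over the tiling of the left side of (\ref{box}). The triangle inequality and $\sum_{v_\ell>M}v_\ell^{-\nu/4}\leq C(1+M)^{-\nu/8}$ prove the first claim. For (\ref{VS}), take $(w,u)=(\tilde g,\tilde f\1_{B_n})$, or transpose the kernel and take $(w,u)=(\tilde f,\tilde g\1_{B_n})$.
\end{proof}

On the line, $|s|^a\in\mathcal A_2$ for $|a|<1$. With exponents in this range, $\mathcal A_2$ contains the following functions on $\Rset^d$.
\begin{itemize}
\item The products $\prod_j|t_j|^{a_j}$, by Fubini's theorem.
\item The function $|t|^a$, because $\mathcal A_2$ is stable under inversion and finite maxima.
\item The function $|\lambda(t)|^a$, for any linear form $\lambda\neq0$. Indeed, the image under $\lambda$ of the uniform law on a box $P$ has a density at most $d$ times the uniform density on the interval $\lambda(P)$.
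\end{itemize}

We turn to isotropic models, with no restriction on the exponents. Let $\Lambda_0=B_1$ and $\Lambda_l=B_{2^l}\setminus B_{2^{l-1}}$ for $l\geq1$. A prime indicates that the $j$-th coordinate is omitted.

\begin{lem}\label{shell}
Let $-d/2<\alpha\leq-(d+2)/4$. For $l\geq0$ and $M\geq0$,
$$\big\|\1_{\Lambda_l}(t)K(t-x)|x|^\alpha\1_{|x|\geq M}\big\|_4^2\leq\varepsilon(M)\,2^{-l},$$
where $\varepsilon$ is bounded. If $\alpha<-(d+2)/4$, then $\varepsilon(M)\to0$ as $M\to\infty$.
\end{lem}

\begin{proof}
Consider first the part $|x|\geq2^{l-2}$ of the kernel, or the whole kernel if $l=0$. Lemma \ref{local} with $w=1$ bounds the fourth power of its norm by
$$C(2^l+M)^{d+4\alpha}\leq C4^{-l}(1+M)^{d+2+4\alpha}.$$
On the remaining part, $|t_j|>2^{l-1}$ for some $j$, and then $K(t-x)\leq2^{2-l}K(t'-x')$. Put $u(x')=\int|x|^{2\alpha}\1_{|x|\geq M}\,dx_j\leq C|x'|^{2\alpha+1}$. We integrate in $t_j,x_j,y_j$ in (\ref{s4}) and apply Lemma \ref{local} in dimension $d-1$. For each $j$ this gives the bound
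$$C4^{-l}\big\|K(t'-x')u(x')^{1/2}\big\|_4^4\leq C4^{-l}\sum_{\Delta'}u(\Delta')^2 .$$
The series converges, since $2\alpha+1>-(d-1)$ and $4\alpha+2<-(d-1)$. It tends to zero as $M\to\infty$ by dominated convergence.
\end{proof}

If $k_l=\1_{\Lambda_l}(t)k$, then $k^*k=\sum_lk_l^*k_l$, so that $\|k\|_4^2\leq\sum_l\|k_l\|_4^2$. Hence, for $\alpha$ as in the lemma, $\beta\geq0$ and $R\geq1$,
\begin{equation}\label{shellsum}
\big\|\1_{B_R}(t)|t|^\beta K(t-x)|x|^\alpha\1_{|x|\geq M}\big\|_4^2\leq\varepsilon(M)\sum_{1\leq2^l\leq2R}2^{(2\beta-1)l}.
\end{equation}

\begin{prop}\label{iso}
Assume {\bf (A)}, $g\geq0$, $\tilde f(x)\asymp|x|^{2\alpha}$ and $\tilde g(t)\asymp|t|^{2\beta}$. Then
\begin{itemize}
\item {\bf (H)} holds if and only if $\alpha+\beta<-d/4$ and $\max(\alpha,\beta)<1/2$;
\item $Q_n$ is asymptotically normal if and only if $\alpha+\beta\geq-d/4$ and $\min(\alpha,\beta)>-(d+2)/4$.
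\end{itemize}
\end{prop}

The two regions are complementary for $d\leq2$, but not for $d\geq3$. Theorem \ref{th3} gives the limit in the gap when $g$ is continuous, $\alpha<-(d+2)/4$ and $\beta>1/2$. We do not identify it when $\alpha=-(d+2)/4$ or $\beta=1/2$.

\begin{proof}
Assumption {\bf (B)} holds. Exchanging $\tilde f$ and $\tilde g$ changes neither $V$ nor $\theta$, so by (\ref{crit}) we may assume $\alpha\leq\beta$. We have
\begin{equation}\label{low}
V(n)\geq cS(n)\geq c\int_1^ns^{d-1+4\alpha+4\beta}ds,\qquad\theta(n)^2\geq c\int_1^ns^{2\beta-2}ds .
\end{equation}
The second bound comes from $x\in B_1$ and $t\in[1,n]\times[-1,1]^{d-1}$, where $G\geq c/t_1$. So {\bf (H)} requires $\alpha+\beta<-d/4$ and $\beta<1/2$.

Conversely, assume these two inequalities. If $\beta>0$, then $\tilde g\in\mathcal A_2$ and (\ref{VS}) gives {\bf (H)}. If $\beta\leq0$, we apply (\ref{VS}) to the majorants $C\prod_j|x_j|^{2\alpha/d}$ and $C\prod_j|t_j|^{2\beta/d}$; this last case is Lemma 3 of \cite{LP}.

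Under {\bf (H)}, (\ref{crit}) excludes asymptotic normality. Two cases remain. If $\alpha\leq-(d+2)/4$ and $\beta\geq1/2$, then (\ref{shellsum}) and (\ref{low}) give $V(n)^{1/2}\leq C\theta(n)^2$, so $Q_n$ is not asymptotically normal.

Finally let $\alpha>-(d+2)/4$ and $\alpha+\beta\geq-d/4$. Integrating first over the larger shell, we find $\iint_{\Lambda_l\times\Lambda_k}G^2\leq C(k+1)^{d-1}2^{k-l}$ for $k\leq l$. On $\Lambda_0$ the weights can be replaced by their means, since $G$ varies there by a bounded factor. As $\alpha\leq\beta$,
$$\theta(n)^2\leq\|[G]_n\|_2^2\leq C\sum_{0\leq k\leq l,\ 2^l\leq2n}(k+1)^{d-1}2^{(2\alpha+1)k+(2\beta-1)l}.$$
If $\alpha+\beta=-d/4$, then $\beta<1/2$ and this sum is bounded, whereas $V(n)\to\infty$. If $\alpha+\beta>-d/4$, the sum is $O(n^\tau\log^{d+1}n)$ with
$$\tau=\max(0,\,2\beta-1,\,2\alpha+2\beta)<d/2+2\alpha+2\beta .$$
In both cases (\ref{low}) gives $\theta(n)^4=o(V(n))$.
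\end{proof}

\subsection{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{proofs}

We begin with a representation of $Z_n$. Put
$$D_n(z)=\prod_{j=1}^d\frac{\sin(z_j/2)}{n\sin(z_j/2n)},\qquad U_n(t,x)=|g_n(t)|^{1/2}D_n(t-x)f_n(x)^{1/2},$$
where $f_n(x)=n^{2\alpha}f(x/n)\1_{nE}(x)$ and $g_n(t)=n^{2\beta}g(t/n)\1_{nE}(t)$. Then
\begin{equation}\label{rep}
Z_n\text{ has the law of }\xi(T_n),\quad\text{where }T_n=U_n^*\sgn(g_n)U_n .
\end{equation}
To see this, let $\Gamma=(g_{i-j})_{i,j\in A_n}$, let $o$ be the center of $A_n$, and define $J:\Cset^{A_n}\to L^2(E)$ by $Jv(x)=f(x)^{1/2}\sum_kv_ke^{-i\langle k-o,x\rangle}$. The covariance matrix of $(X_k)_{k\in A_n}$ is $J^*J$. Hence $n^d(Q_n-EQ_n)$ has the law of $\sum\lambda_k(N_k^2-1)$, where the $\lambda_k$ are the non-zero eigenvalues of $J^*J\Gamma$, that is, of $J\Gamma J^*$. The kernel of the latter is
$$n^{2d}f(x)^{1/2}f(y)^{1/2}\int_Eg(t)D_n(nt-nx)D_n(nt-ny)\,dt,$$
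and a dilation by $n$ gives (\ref{rep}).

The variable $\xi(T_n)$ has variance $2\|T_n\|_2^2$ and fourth cumulant $48\|T_n\|_4^4$, and its $L^p$ norms, $2\leq p<\infty$, are equivalent uniformly in $n$. Three standard consequences follow. By the Paley--Zygmund inequality, tightness is equivalent to boundedness of $\|T_n\|_2$. Convergence in law implies convergence of moments. Lastly, by Lyapunov's theorem in one direction and the fourth cumulant in the other,
\begin{equation}\label{lyap}
Q_n\text{ is asymptotically normal}\iff\|T_n\|_\infty=o(\|T_n\|_2).
\end{equation}

Homogeneity enters through a change of variables. With $\gamma=d+\alpha+\beta>0$,
\begin{equation}\label{scal}
\|[\phi]_{sR}\|_p=s^\gamma\,\|[\phi(s\,\cdot,s\,\cdot)]_R\|_p,\qquad s>0 .
\end{equation}
Since $K(sz)\leq K(z)$ for $s\geq1$, it follows that
\begin{equation}\label{doub}
\|[K]_R\|_p\leq\|[K]_{sR}\|_p\leq s^\gamma\|[K]_R\|_p,\qquad s\geq1,\quad p\in\{4,8,\infty\}.
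\end{equation}

We need three lemmas. The first is an upper bound.

\begin{lem}\label{dom}
Let $\delta>0$ and $t,x\in nE$. If $\min(|t|,|x|)\leq(\pi-\delta)n$, then $|D_n(t-x)|\leq C_\delta K(t-x)$. In all cases $|D_n(t-x)|\leq C\sum_\epsilon K(\epsilon t-x)$. Consequently, under {\bf (A)} and {\bf (B)},
\begin{equation}\label{domU}
|U_n(t,x)|\leq C\sum_{\epsilon,\epsilon'}[K]_{\pi n}(\epsilon t,\epsilon'x),
\end{equation}
and
\begin{equation}\label{upper}
\|T_n\|_2^2\leq CV(n),\qquad\|T_n\|_\infty\leq C\|[K]_n\|_\infty^2 .
\end{equation}
\end{lem}

\begin{proof}
The $j$-th factor of $|D_n(t-x)|$ is at most $\min(1,\pi/\rho_j)$, where
$$\rho_j=\min(|t_j-x_j|,\,2\pi n-|t_j-x_j|).$$
In the first case $\rho_j\geq\frac\delta{2\pi}|t_j-x_j|$. In general $|t_j-x_j|+|t_j+x_j|\leq2\pi n$, so $\rho_j\geq\min(|t_j-x_j|,|t_j+x_j|)$.

Suppose that {\bf (B)} holds for $g$; the other case is symmetric. For $t/n$ near $\partial E$, we use the second bound and $|g_n(t)|\leq C|\tilde g(\epsilon t)|$. Elsewhere we use the first bound. This gives (\ref{domU}). Sign changes are unitary, so (\ref{upper}) follows from (\ref{doub}), $\|T_n\|_2\leq\|U_n\|_4^2$ and $\|T_n\|_\infty\leq\|U_n\|_\infty^2$.
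\end{proof}

The second lemma is the key to necessity. It shows that the oscillations of $D_n$ gain at most a constant factor, whatever the homogeneous weights. We use Macaev's theorem on triangular truncation \citep[Chapter III]{GK}: for $1<p<\infty$ there is a constant $C_p$ such that
$$\Big\|\sum_{l>m}\Pi_lk\Pi_m\Big\|_p\leq C_p\|k\|_p$$
for every compact operator $k$ and every finite family of mutually orthogonal projections $\Pi_m$.

\begin{lem}\label{key}
For $p\in\{4,8\}$, $R>0$ and $n\geq1$, we have $\|[K]_R\|_p\leq C\|[D_n]_R\|_p$, where $C$ depends only on $d$ and $\gamma$.
\end{lem}

\begin{proof}
Call a bounded function $m$ a multiplier of norm at most $A$ if $\|m(t-x)k(t,x)\|_p\leq A\|k\|_p$ for all $k\in L^2(\Rset^{2d})$. Products of multipliers are multipliers. A character $e^{i\langle u,z\rangle}$ acts by unitary conjugation. So the Fourier transform of a finite measure is a multiplier, of norm at most its total variation.

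The function $\1_{z_j>0}$ is also a multiplier. To see this, apply Macaev's theorem to the projections onto consecutive slabs $\{u_m\leq x_j<u_{m+1}\}$ and refine the partition. The truncated kernels converge in $L^2$, hence in $\|\cdot\|_p$. It follows that the functions
$$m_s(z)=\prod_{j=1}^d\Big(\sgn(z_j)\sin(sz_j/2)+\frac{\sin(sz_j/2)}{z_j}\Big),\qquad\tfrac12\leq s\leq1,$$
are multipliers with uniformly bounded norms. They are chosen so that
$$m_s(z)D(sz)=\prod_{j=1}^d\frac{2(1+|z_j|)\sin^2(sz_j/2)}{sz_j^2}\geq0 .$$

We remove the zeros by averaging over $s$. Let $a=1/(28d)$. The set of $s\in[\frac12,1]$ such that $|\sin(sz_j/2)|<a\min(1,|z_j|)$ is empty if $|z_j|\leq1$. Otherwise its measure is at most
$$\frac2{|z_j|}\,\pi a\Big(\frac{|z_j|}{4\pi}+1\Big)\leq7a .$$
The complement of these $d$ sets in $[\frac12,1]$ has measure at least $1/4$, and on it $m_s(z)D(sz)\geq(2a^2)^dK(z)$. Thus
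$$K(z)\leq C\int_{1/2}^1m_s(z)D(sz)\,ds .$$
By pointwise monotonicity, Minkowski's inequality and (\ref{scal}),
$$\|[K]_R\|_p\leq C\int_{1/2}^1\|[D(s\,\cdot)]_R\|_p\,ds=C\int_{1/2}^1s^{-\gamma}\|[D]_{sR}\|_p\,ds\leq C\|[D]_R\|_p .$$
Finally $D(z)=D(z/n)D_n(z)$, and $D(z/n)$ is the Fourier transform of a probability measure. So $\|[D]_R\|_p\leq\|[D_n]_R\|_p$.
\end{proof}

The third lemma is the source of the Gaussian limits. By homogeneity, a block of the kernel lying close to the diagonal has many disjoint copies of comparable norm, so it cannot dominate.

\begin{lem}\label{ray}
For an integer $M\geq2$, let $\Omega_M$ be the set of $(t,x)$ such that $|t_j-x_j|\leq|x_j|/M$ for some $j$. Then, for all $R>0$,
$$\|[K\1_{\Omega_M}]_R\|_\infty^4\leq CV(R)/M .$$
\end{lem}

\begin{proof}
It suffices to treat one index $j$. Let $q=1+1/M$ and, for $m\in\Zset$,
$$I_m=\{x:q^m\leq|x_j|<q^{m+1}\},\qquad b_m=\|[K(t-x)\1_{I_m}(x)]_R\|_\infty .$$
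If $x\in I_m$ and $|t_j-x_j|\leq|x_j|/M$, then $t\in I_{m-2}\cup\dots\cup I_{m+1}$, because $1-1/M\geq q^{-2}$. The kernel is therefore a sum of four orthogonal sums of blocks, and its operator norm is at most $4\sup_mb_m$.

For $0\leq l<M$, enlarge $R$ to $q^lR$ and apply (\ref{scal}) with $s=q^l\in[1,e]$. This gives $b_m\leq e^\gamma b_{m-l}$. The sets $I_m\times I_m$ are disjoint, so (\ref{s4}) gives $\sum_mb_m^4\leq V(R)$. Hence $Mb_m^4\leq e^{4\gamma}V(R)$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
(i) We argue by dominated convergence, as in \cite{LP}. Let $k$ be the right side of (\ref{domU}) without truncation. By {\bf (H)}, the function $\int k(t,x)k(t,y)\,dt$ belongs to $L^2(\Rset^{2d})$, so it is finite a.e. Since $f_n\to\tilde f$, $g_n\to\tilde g$ and $D_n\to D$ pointwise, we get $T_n\to T$ almost everywhere, and then in $L^2$. Now (\ref{rep}) gives (\ref{nclt}).

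(ii) The upper bound is (\ref{upper}). Choose $\delta<1$ such that $L_1,L_2\geq1/2$ on $B_{2\delta}$. Let $U_n'$ be the restriction of $U_n$ to $|x|\leq\delta n$, $|t|\leq2\delta n$. By (\ref{doub}) and Lemma \ref{key},
\begin{equation}\label{lower}
\|[K]_n\|_p\leq C\|[D_n]_{\delta n}\|_p\leq 2C\|U_n'\|_p\leq 2C\|U_n\|_p,\qquad p\in\{4,8\}.
\end{equation}
If $g\geq0$, then $\|T_n\|_2^2=\|U_n\|_4^4\geq cV(n)$.

Under {\bf (M)}, let $U_n''$ be the restriction of $U_n$ to $|x|\leq\delta n$, $|t|>2\delta n$. Since $g_n\geq0$ on $B_{2\delta n}$, the restriction of $T_n$ to $B_{\delta n}^2$ equals $U_n'^*U_n'+U_n''^*\sgn(g_n)U_n''$. Therefore
$$\|T_n\|_2\geq\|U_n'\|_4^2-\|U_n''\|_4^2 .$$
Lemma \ref{dom} gives $|U_n''|\leq C[K\1_{|t-x|\geq\delta n}]_{4n}$. So $\|U_n''\|_4^4=O(n^{-\eta}V(n))$ by (\ref{VS}) and (\ref{doub}). Together with (\ref{lower}), this proves the lower bound.

A tight subsequence has bounded variances. As $V$ is non-decreasing, this implies {\bf (H)}, and the equivalences follow from (i).

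(iii) Let $\mathcal B$ be the Banach space, for the supremum norm, of even bounded measurable functions $b$ that vanish outside $B_1$ and satisfy $\lim_{t\to0}b(t)=b(0)=0$. Each factor $L_2=\1_{B_1}+b$ satisfies {\bf (A)} and {\bf (B)}. Suppose that $(Z_n)$ is tight for all of them.

Write $T_n\{g\}$ to show the linear dependence of $T_n$ on $g$. Subtracting the case $b=0$, we get $\sup_n\|T_n\{\tilde gb\}\|_2<\infty$ for each $b$. By the Banach--Steinhaus theorem, $\|T_n\{\tilde gb\}\|_2\leq C\sup|b|$ uniformly in $n$. Take $b=\sgn(\tilde g)\1_{\rho<|t|\leq1}$ and let $\rho\to0$ with $n$ fixed. Then $\|T_n\{|\tilde g|\1_{B_1}\}\|_2\leq C$ for all $n$, and (ii) gives {\bf (H)}.
\end{proof}

\begin{rem}\label{remB}
Assumption {\bf (B)} cannot simply be dropped from (i). Let $d=2$, $f(x)=|x_1-x_2|^{-3/4}$ and $g(t)=|t_1+t_2|^{-3/4}$ on $E$. Then {\bf (H)} holds by (\ref{VS}). For $x\in[\pi n-1,\pi n]^2$ and $t\in[\pi n-1,\pi n]\times[-\pi n,1-\pi n]$, the kernel $U_n$ has constant sign and modulus at least $1/2$. By (\ref{s4}), $\|U_n\|_4^4\geq\|[D_n]_R\|_4^4+1/16$ for fixed $R$ and large $n$. Hence $\liminf\|T_n\|_2^2\geq\|T\|_2^2+1/16$, and (\ref{nclt}) fails.

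On the other hand, the proof of (i) only needs a dominating kernel. It is enough that $|\tilde g|$ has a majorant which is even in each coordinate and satisfies {\bf (H)} with $\tilde f$. This covers the product bounds on $\tilde g$ used by \cite{LP}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{th2}]
In all cases $\|T_n\|_2^2\asymp V(n)$. By (\ref{lyap}) and (\ref{upper}), $Q_n$ is asymptotically normal as soon as
\begin{equation}\label{goal}
\|[K]_n\|_\infty=o(V(n)^{1/4}).
\end{equation}
Outside $\Omega_M$, we have $|t_j|+|x_j|\leq(2M+1)|t_j-x_j|$ for all $j$, and so $K\leq(2M+1)^dG$. By Lemma \ref{ray},
$$\|[K]_n\|_\infty\leq(2M+1)^d\theta(n)+CM^{-1/4}V(n)^{1/4}.$$
If $\theta(n)^4=o(V(n))$, we obtain (\ref{goal}) by letting $n\to\infty$ and then $M\to\infty$. Conversely, if $g\geq0$, then $T_n=U_n^*U_n$, and (\ref{lower}) yields
$$\theta(n)^4\leq\|[K]_n\|_8^4\leq C\|U_n\|_8^4\leq C\|T_n\|_2\|T_n\|_\infty .$$
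With (\ref{lyap}), this proves (\ref{crit}).

We turn to (a), (b) and (c). If {\bf (H)} holds, then $T_n\to T$ in $L^2$, and $T\neq0$ because $\|T_n\|_2^2\geq cV(1)$. So $Q_n$ is not asymptotically normal. From now on, assume $V(n)\to\infty$.

\smallskip\noindent\emph{Case (b).} Here $\theta(n)\leq\|[G]_n\|_2$ is bounded, and (\ref{crit}) applies.

\smallskip\noindent\emph{Case (c).} If $|t-x|<M$, then either $(t,x)\in\Omega_M$ or $t,x\in B_{2M^2}$. Lemma \ref{ray} and (\ref{VS}) give
$$\|[K]_n\|_\infty\leq V(2M^2)^{1/4}+C(M^{-1/4}+M^{-\eta/4})V(n)^{1/4},$$
and (\ref{goal}) follows.

\smallskip\noindent\emph{Case (a).} Let $N(\Sigma,\Sigma';\phi)$ be the operator norm of the kernel $\tilde g(t)^{1/2}\phi(t,x)\tilde f(x)^{1/2}$ restricted to $t\in\Sigma$, $x\in\Sigma'$. Since $d=2$,
\begin{equation}\label{scal2}
N(s\Sigma,s'\Sigma';\phi)=s^{1+\beta}s'^{\,1+\alpha}N(\Sigma,\Sigma';\phi(s\,\cdot,s'\cdot)).
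\end{equation}
Put $\theta_k=N(\Lambda_k,\Lambda_k;G)$. For $l>k$, $t\in\Lambda_l$ and $x\in\Lambda_k$, considering the largest coordinate of $t$ gives $G(t,x)\leq6\cdot2^{k-l}G(2^{k-l}t,x)$. As $2^{k-l}\Lambda_l\subset\Lambda_k$, (\ref{scal2}) yields
$$N(\Lambda_l,\Lambda_k;G)\leq6\cdot2^{(l-k)\beta}\theta_k,\quad\text{and likewise}\quad N(\Lambda_k,\Lambda_l;G)\leq6\cdot2^{(l-k)\alpha}\theta_k .$$
The blocks with a given value of $l-k$ form an orthogonal sum, and $\alpha,\beta<0$. Hence $\theta(2^L)\leq C\max_{k\leq L}\theta_k$.

Let $k\geq1$ and $\rho=2^k$. The shell $\Lambda_k$ is covered by the four rectangles $\{x\in B_\rho:\pm x_j>\rho/2\}$. On a pair of rectangles with different indices $j$, we have $G\leq4\rho^{-2}$, so the norm is at most $C\rho^{\alpha+\beta}\leq C$.

Take now a pair with the same index, say $j=1$. By evenness we may assume that both signs are $+$. On this pair $G\leq\psi/\rho$, where $\psi=(1+|t_2|+|x_2|)^{-1}$. Let $q=2^{1/\rho}$ and
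$$\Sigma_m=q^{-m}\big((\rho/q,\rho]\times[-2\rho,2\rho]\big),\qquad0\leq m<\rho .$$
These $\rho$ strips are disjoint, lie in $B_{2\rho}$, cover the rectangle, and have width less than one. By (\ref{scal2}), all the numbers $N(\Sigma_m,\Sigma_{m'};\psi)$ are comparable to $\kappa=N(\Sigma_0,\Sigma_0;\psi)$, with constants independent of $k$. So the pair gives a $\rho\times\rho$ array of blocks of norm at most $C\kappa/\rho$, and its norm is at most $C\kappa$. On the other hand $K\geq\psi/2$ on $\Sigma_m\times\Sigma_m$, so (\ref{s4}) gives $V(2\rho)\geq c\rho\kappa^4$.

Altogether, using (\ref{doub}),
$$\theta(2^L)^4\leq C+C\max_{k\leq L}2^{-k}V(2^k).$$
The right side is $o(V(2^L))$ because $V$ increases to infinity. By (\ref{doub}), $\theta(n)^4=o(V(n))$, and (\ref{crit}) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Redefine $g_n(t)=ng(t/n)\1_{nE}(t)$. As in (\ref{rep}), $n^{d+2\alpha+1}(Q_n-EQ_n)$ has the law of $\xi(T_n)$. We show that $T_n\to T_\partial$ in $L^2$.

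Since $|g_n(t)|\leq Cn^{1-2\beta}|t|^{2\beta}$ and $2\beta>1$, the second bound of Lemma \ref{dom} and (\ref{shellsum}) give $\|U_n\1_{|x|\geq M}\|_4^2\leq C\varepsilon(M)$ for all $n$ and $M$. The $L^2$ norm of $T_n$ outside $B_M^2$ is therefore at most
$$2\|U_n\|_4\,\|U_n\1_{|x|\geq M}\|_4\leq C\varepsilon(M)^{1/2},$$
which tends to zero uniformly in $n$. By Fatou's lemma, the same bound holds for a pointwise limit of $T_n$. As $\tilde f$ is locally integrable, it remains to prove that
$$\Psi_n(x,y)=\int g_n(t)D_n(t-x)D_n(t-y)\,dt$$
converges boundedly on $B_M^2$ to the sum that appears in $T_\partial$.

Let $x,y\in B_M$ and $n\geq M$. By Lemma \ref{dom}, $|D_n(t-x)D_n(t-y)|\leq C_MK(t)^2$ on $nE$. Split the integral according to the index $j$ such that $|t_j|=|t|$, and set $t_j=ns$. The new integrand is bounded by $C_M|s|^{2\beta-2}K(t')^2$, which is integrable on $[-\pi,\pi]\times\Rset^{d-1}$. For fixed $s\neq0$ and $t'$, it equals
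$$g(se_j)\,\frac{\cos\frac{x_j-y_j}2-\cos\big(ns-\frac{x_j+y_j}2\big)}{2\sin^2(s/2)}\,D(t'-x')D(t'-y')+o(1).$$
The error term disappears by dominated convergence, and the oscillating term by the Riemann--Lebesgue lemma. Finally, Parseval's formula gives
$$\int D(t'-x')D(t'-y')\,dt'=(2\pi)^{d-1}D(x'-y'),$$
and we obtain the $j$-th term of $T_\partial$.
\end{proof}

\section{Limit theorems for empirical covariances}\label{sec3}

We now consider, for a fixed lag $h\in\Zset^d$,
$$\hat r(h)=\frac1{n^d}\sum_{i\in A_n}X_iX_{i+h}.$$
Here $\tilde g$ is constant, so {\bf (B)} and {\bf (M)} hold automatically and no further condition on $\tilde f$ is needed.

\subsection{The dichotomy in dimension $d$}

\begin{prop}\label{cov}
Let $f$ be as in {\bf (A)} and $S(n)=\sum_{\Delta\subset B_n}\tilde f(\Delta)^2$. For every $h\in\Zset^d$,
$$\Var\hat r(h)\asymp n^{-2d-4\alpha}S(n).$$
\begin{itemize}
\item If $S$ is bounded, then $n^{d+2\alpha}(\hat r(h)-r(h))$ converges in law to the non-Gaussian variable $\xi\big(\tilde f(x)^{1/2}D(x-y)\tilde f(y)^{1/2}\big)$.
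\item If $S$ is unbounded, then $(\hat r(h)-r(h))/\sqrt{\Var\hat r(h)}\law\mathcal N(0,1)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\tilde g=1$ and $L_2(t)=\cos\langle h,t\rangle$. By Theorems \ref{th1} and \ref{th2}, (\ref{VS}) and Parseval's formula, all the assertions hold for the centered variable $(2\pi)^{-d}(Q_n-EQ_n)$. Moreover
$$n^d\big(\hat r(h)-(2\pi)^{-d}Q_n\big)=\sum_{i\in A_n,\ i+h\notin A_n}X_iX_{i+h}.$$
This sum has $O(n^{d-1})$ terms. By Wick's formula and the Cauchy--Schwarz inequality, its variance is at most
$$Cn^{d-1}\sum_{|k|\leq2n}r(k)^2\leq\frac Cn\Var\Big(\sum_{i\in A_{4n}}X_i^2\Big)$$
for $n\geq|h|$. By Theorem \ref{th1} with $g=1$ and (\ref{doub}), the right side is $O(n^{-1}\Var(n^dQ_n))$. The boundary sum is thus negligible after centering.
\end{proof}

\subsection{Singular lines in dimension $d=2$}

Following \cite{LP}, let
$$\tilde f(x)=|x_1+px_2|^{2\alpha_p}|x_1+qx_2|^{2\alpha_q},\qquad p\neq q,\quad\alpha_p,\alpha_q\in(-1/2,0].$$
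In the coordinates $u=x_1+px_2$ and $v=x_1+qx_2$, the mass of a unit cube located at $(u,v)$ is comparable to $(1+|u|)^{2\alpha_p}(1+|v|)^{2\alpha_q}$. Therefore
$$S(n)\asymp\Big(\sum_{k=1}^nk^{4\alpha_p}\Big)\Big(\sum_{k=1}^nk^{4\alpha_q}\Big).$$
By Proposition \ref{cov}, the limit of $\hat r(h)$ is non-Gaussian if both exponents are less than $-1/4$. It is Gaussian in every other case, including the critical ones.

This corrects the case $\beta=0$ of Lemma 4 of \cite{LP}, where {\bf (H)} is deduced from $\alpha_p+\alpha_q<-1/2$ alone. For $\alpha_p=-0.45$ and $\alpha_q=-0.1$, for instance, {\bf (H)} fails and the limit is Gaussian.

A single line corresponds to $\alpha_q=0$. For $\alpha_p<-1/4$ we obtain a Gaussian limit with $\Var\hat r(h)\asymp n^{-3-4\alpha_p}$. The same order appears in Proposition 9 of \cite{LP}, for a periodic variant of this model with $p\in\Zset$ and $h_2\neq ph_1$. In the present model it holds for every real slope and every lag.

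\end{document}
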